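\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[Wave inequalities in exterior domains]{A short proof of the Fujita type criteria for a system of wave inequalities in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the nonexistence theorem of Jleli, Samet and Ye for a system of inhomogeneous wave inequalities in an exterior domain. The two inequalities are added with weights dictated by scaling, and Young's inequality then removes both unknowns at once. One computation covers all dimensions and the Dirichlet, Neumann and mixed boundary conditions. Small changes of the test functions also settle the critical curve and remove the restriction $p>2$ from the mixed problem.
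\end{abstract}

\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{P}
\Box u\geq |x|^a|v|^p,\quad \Box v\geq |x|^b|u|^q\qquad\text{in } Q=(0,\infty)\times\Omega^c,
\end{equation}
where $\Box=\p_{tt}-\Delta$, $p,q>1$ and $N\geq2$. The set $\Omega\subset\R^N$ is bounded, open and smooth, it contains the origin, and $\Omega^c=\R^N\setminus\Omega$ is connected. Let $\nu$ be the unit normal on $\p\Omega$ pointing out of $\Omega^c$, and let $f,g\in L^1(\p\Omega)$. On $\Gamma=(0,\infty)\times\p\Omega$ we impose one of the following conditions:
\begin{alignat}{3}
u&\geq f, &\qquad v&\geq g &\qquad&\text{(Dirichlet type)},\label{BC1}\\
\p_\nu u&\geq f, &\qquad \p_\nu v&\geq g &\qquad&\text{(Neumann type)},\label{BC2}\\
u&\geq f, &\qquad \p_\nu v&\geq g &\qquad&\text{(mixed)}.\label{BC3}
\end{alignat}

In the whole space, the inequality $\Box u\geq|u|^p$ has the critical exponent $\frac{N+1}{N-1}$, by work of Kato \cite{K} and of Pohozaev and V\'eron \cite{PV}. A boundary source changes the exponent. For $\Box u=|x|^a|u|^p$ in an exterior domain with inhomogeneous Neumann data, $N\geq3$ and $a>-2$, Zhang \cite{Z} found the value $\frac{N+a}{N-2}$. Jleli, Samet and Ye \cite{JSY} then obtained the criterion for \eqref{P} under each of the three boundary conditions. Related systems have since been studied in an exterior domain of the half-space \cite{JSV}, in an annulus \cite{BT2} and on graphs \cite{DD}. Our purpose is to give a simpler proof of the theorem of \cite{JSY}.

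\medskip
We use the same notion of solution as \cite{JSY}. Note that $\Gamma\subset Q$. Among the nonnegative $C^2$ functions $\varphi$ with compact support in $Q$, let $\mathcal D$ consist of those with $\varphi=0$ and $\p_\nu\varphi\leq0$ on $\Gamma$, and let $\mathcal N$ consist of those with $\p_\nu\varphi=0$ on $\Gamma$. The boundary data are tested against $-\p_\nu\varphi$ in the first class and against $\varphi$ in the second. In both classes this is $\varphi-\p_\nu\varphi$, so the three definitions in \cite{JSY} can be written as one.

\begin{defn}
A pair $(u,v)\in L^q_{loc}(Q)\times L^p_{loc}(Q)$ is a global weak solution of \eqref{P} with the condition \eqref{BC1}, \eqref{BC2} or \eqref{BC3} if
\begin{align}
\int_Q|x|^a|v|^p\varphi\,dxdt+\int_\Gamma(\varphi-\p_\nu\varphi)f\,d\sigma dt&\leq\int_Qu\,\Box\varphi\,dxdt,\label{W1}\\
\int_Q|x|^b|u|^q\psi\,dxdt+\int_\Gamma(\psi-\p_\nu\psi)g\,d\sigma dt&\leq\int_Qv\,\Box\psi\,dxdt\label{W2}
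\end{align}
for all $(\varphi,\psi)$ in $\mathcal D\times\mathcal D$, $\mathcal N\times\mathcal N$ or $\mathcal D\times\mathcal N$, respectively.
\end{defn}

Put $I_f=\int_{\p\Omega}f\,d\sigma$, $I_g=\int_{\p\Omega}g\,d\sigma$ and
$$
\delta=\frac{a+2+p(b+2)}{pq-1},\qquad \gamma=\frac{b+2+q(a+2)}{pq-1}.
$$
These are the scaling exponents of $u$ and $v$. They satisfy
\begin{equation}\label{scal}
\delta+a=p\gamma-2,\qquad \gamma+b=q\delta-2.
\end{equation}
For $y,z\in\R^2$, the notation $y\succ z$ means that $y_1\geq z_1$, $y_2\geq z_2$ and $y\neq z$.

\begin{thm}[Jleli--Samet--Ye]\label{T1}
Let $p,q>1$, $(a,b)\succ(-2,-2)$ and $(I_f,I_g)\succ(0,0)$. If $N\geq3$, suppose also that
\begin{equation}\label{cond}
\max\big\{\operatorname{sgn}(I_f)(\delta+2),\ \operatorname{sgn}(I_g)(\gamma+2)\big\}>N.
\end{equation}
Then \eqref{P} has no global weak solution
\begin{itemize}
\item[(i)] with \eqref{BC1}, if $f,g\geq0$;
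\item[(ii)] with \eqref{BC2};
\item[(iii)] with \eqref{BC3}, if $p>2$ and $f\geq0$.
\end{itemize}
When $\Omega$ is a ball centered at the origin, the pointwise sign conditions in {\rm (i)} and {\rm (iii)} are not needed.
\end{thm}

Since $\delta,\gamma>0$, the hypotheses say, in every dimension $N\geq2$, that
\begin{equation}\label{cond2}
I_f>0\ \text{ and }\ \delta>N-2,\qquad\text{or}\qquad I_g>0\ \text{ and }\ \gamma>N-2.
\end{equation}

\begin{rem}
The connectedness of $\Omega^c$ is implicit in \cite{JSY}, where the harmonic function of Lemma \ref{LH} below is taken to be positive. Part (i) needs it. If $\Omega^c$ had a bounded component, we could set $u=v=\varepsilon(M-|x|^2)$ there and $u=v=0$ elsewhere. For $M$ large and then $\varepsilon$ small, this is a solution with nonnegative, nonzero Dirichlet data.
\end{rem}

The proof in \cite{JSY} bounds each nonlinear integral by a power of the other through H\"older's inequality, and substitutes one bound into the other. It rests on ten integral estimates and is divided according to the dimension and the boundary condition. We keep two of its ideas: a harmonic weight that vanishes on $\p\Omega$, and a time scale much longer than the space scale. We change two things.
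\begin{itemize}
\item We multiply \eqref{W1} by $R^\delta$ and \eqref{W2} by $R^\gamma$, where $R$ is the space scale, and add them. The nonlinear term of each inequality absorbs the linear term of the other, pointwise. No nonlinear integral has to be estimated, and both alternatives in \eqref{cond2} come from the single inequality \eqref{final}.
\item We let the time scale tend to infinity while $R$ is fixed. The time derivatives disappear by dominated convergence, with no rates to compute. What remains is an integral over $R<|x|<2R$, where a crude logarithmic bound serves for all dimensions and boundary conditions.
\end{itemize}
Removing the unknown by Young's inequality is classical for a single equation; see Baras and Pierre \cite{BP} and Mitidieri and Pohozaev \cite{MP}. The weights $R^\delta$ and $R^\gamma$ let that argument reach the sharp condition for the system.

\medskip
Section \ref{sec2} contains two standard estimates, and Theorem \ref{T1} is proved in Section \ref{sec3}. Section \ref{sec4}, which is not needed for that proof, answers two questions raised in \cite{JSY}.

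\medskip
We write $B_R=\{|x|<R\}$, $p'=\frac p{p-1}$ and $q'=\frac q{q-1}$. The letter $C$ stands for positive constants that do not depend on the parameters $R$ and $T$.

\section{Preliminary estimates}\label{sec2}

\begin{lem}\label{LH}
There is a harmonic function $H\in C^\infty(\Omega^c)$, positive outside $\overline\Omega$, such that $H=0$ and $\p_\nu H<0$ on $\p\Omega$, and
\begin{equation}\label{Hest}
\tfrac12\leq H\leq2\ln|x|,\qquad|\nabla H|\leq C/|x|\qquad\text{for large }|x|.
\end{equation}
If $\Omega$ is a ball centered at the origin, then $H$ is radial.
\end{lem}

\begin{proof}
Let $x^*=x/|x|^2$. The bounded smooth domain $D=\{0\}\cup\{x^*:x\notin\overline\Omega\}$ has a positive Green function $G$ with pole at $0$. We normalize it as $G(y)=-\ln|y|+w(y)$ if $N=2$ and $G(y)=|y|^{2-N}+w(y)$ if $N\geq3$, where $w\in C^\infty(\overline D)$. Its Kelvin transform $H(x)=|x|^{2-N}G(x^*)$ is harmonic, positive outside $\overline\Omega$, zero on $\p\Omega$, and radial if $\Omega$ is a centered ball. It equals $\ln|x|+w(x^*)$ if $N=2$ and $1+|x|^{2-N}w(x^*)$ if $N\geq3$, which gives \eqref{Hest}. Hopf's lemma gives $\p_\nu H<0$.
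\end{proof}

Fix $R_0\geq e$ such that $\overline\Omega\subset B_{R_0}$ and \eqref{Hest} holds for $|x|\geq R_0$. The constant function $1$ satisfies \eqref{Hest} there too. Fix an integer $k\geq2\max\{p',q'\}$ and smooth functions $\vartheta:\R\to[0,1]$ and $\xi:\R^N\to[0,1]$, where $\vartheta\not\equiv0$ is supported in $[1,2]$, $\xi=1$ on $B_1$ and $\xi=0$ outside $B_2$. For $R\geq R_0$ and $T\geq1$, set
$$
\Phi(t,x)=\vartheta(t/T)\,\xi(x/R),
$$
and let $\chi_R$ be the characteristic function of $\{R<|x|<2R\}$.

\begin{lem}\label{LB}
For $h=1$ and for $h=H$,
$$
|\Box(h\Phi^k)|\leq Ch\,\Phi^{k-2}\big(T^{-2}+R^{-2}\chi_R\big)\qquad\text{in }Q.
$$
\end{lem}

\begin{proof}
As $h$ is harmonic, $\Box(h\Phi^k)=h\,\p_{tt}\Phi^k-h\Delta\Phi^k-2\nabla h\cdot\nabla\Phi^k$. By the chain rule,
$$
|\p_{tt}\Phi^k|\leq CT^{-2}\Phi^{k-2},\qquad|\Delta\Phi^k|+R^{-1}|\nabla\Phi^k|\leq CR^{-2}\Phi^{k-2}\chi_R.
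$$
Finally, $|\nabla h|\leq Ch/R$ for $R<|x|<2R$, by \eqref{Hest}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec3}

Suppose that $(u,v)$ is a global weak solution. Let $(h_1,h_2)$ be $(H,H)$, $(1,1)$ or $(H,1)$ in the cases (i), (ii) or (iii), respectively, and put
$$
m_1=\int_{\p\Omega}(h_1-\p_\nu h_1)f\,d\sigma,\qquad m_2=\int_{\p\Omega}(h_2-\p_\nu h_2)g\,d\sigma.
$$
Each factor $h_i-\p_\nu h_i$ is positive on $\p\Omega$, and it is constant if $h_i=1$ or $\Omega$ is a centered ball. In all other cases the corresponding datum is nonnegative by assumption. Hence $m_1$ has the same sign as $I_f$, and $m_2$ has the same sign as $I_g$. We shall show that
\begin{equation}\label{final}
m_1R^\delta+m_2R^\gamma\leq CR^{N-2}(\ln R)^k\qquad\text{for all }R\geq R_0.
\end{equation}
Since $m_1,m_2\geq0$, this contradicts \eqref{cond2} as $R\to\infty$.

\medskip
We use the admissible test functions
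$$
\varphi=R^\delta h_1\Phi^k,\qquad\psi=R^\gamma h_2\Phi^k.
$$
On the set $P=\{\Phi>0\}\cap(Q\setminus\Gamma)$, Young's inequality gives
\begin{align*}
v\,\Box\psi&\leq|x|^a|v|^p\varphi+(|x|^a\varphi)^{1-p'}|\Box\psi|^{p'},\\
u\,\Box\varphi&\leq|x|^b|u|^q\psi+(|x|^b\psi)^{1-q'}|\Box\varphi|^{q'}.
\end{align*}
Where $\Phi=0$, we have $\Box\varphi=\Box\psi=0$ by Lemma \ref{LB}. Now add \eqref{W1} and \eqref{W2}. The nonlinear integrals are finite and cancel. With $c=\int_\R\vartheta^k>0$, we are left with
\begin{equation}\label{dual}
cT\big(m_1R^\delta+m_2R^\gamma\big)\leq X+Y,
\end{equation}
where
$$
X=\int_P(|x|^a\varphi)^{1-p'}|\Box\psi|^{p'}dxdt,\qquad Y=\int_P(|x|^b\psi)^{1-q'}|\Box\varphi|^{q'}dxdt.
$$

Apply Lemma \ref{LB} in $X$. The resulting power of $\Phi$ is $\Phi^{k-2p'}\leq1$, and $T<t<2T$ on $P$. Therefore
\begin{equation}\label{X}
\frac XT\leq C\int_{B_{2R}\setminus\overline\Omega}(R^\delta|x|^a)^{1-p'}R^{\gamma p'}\,h_1^{1-p'}h_2^{p'}\,\big(T^{-2}+R^{-2}\chi_R\big)^{p'}dx.
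\end{equation}
The weight $h_1^{1-p'}h_2^{p'}$ is integrable on $B_{2R}\setminus\overline\Omega$. Indeed, in cases (i) and (ii) it equals $h_1$. In case (iii) it equals $H^{-1/(p-1)}$, which is integrable because $H$ vanishes only to first order on $\p\Omega$ and $p>2$.

We may thus let $T\to\infty$ with $R$ fixed, by dominated convergence. Only the annulus $R<|x|<2R$ survives, and there the weight is at most $C(\ln R)^k$ by \eqref{Hest}. Hence
\begin{equation}\label{Xlim}
\limsup_{T\to\infty}\frac XT\leq CR^{N+(\delta+a)(1-p')+(\gamma-2)p'}(\ln R)^k=CR^{N-2}(\ln R)^k,
\end{equation}
where the equality follows from $\delta+a=p\gamma-2$ and $p(p'-1)=p'$.

The same bound holds for $Y$, by the second identity in \eqref{scal}. Its weight $h_2^{1-q'}h_1^{q'}$ equals $h_1$ or $H^{q'}$, so it is locally bounded. Dividing \eqref{dual} by $T$ and letting $T\to\infty$, we obtain \eqref{final}. \qed

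\section{Further remarks}\label{sec4}

The last section of \cite{JSY} asks about the mixed problem with $1<p\leq2$, and about the case of equality in \eqref{cond}. Both can be treated by changing the test functions above. In this section we take $k\geq4\max\{p',q'\}$ and $\vartheta(s)=e^{-1/((s-1)(2-s))}$ for $1<s<2$. This function is convex near $s=1$ and $s=2$, so $\vartheta''\geq-C\vartheta$.

\subsection{The mixed problem with $1<p\leq2$}

We used $p>2$ only to integrate $H^{-1/(p-1)}$. This singularity disappears if $\Box\psi$ vanishes on $\Gamma$.

\begin{prop}\label{Pmix}
Part {\rm (iii)} of Theorem \ref{T1} holds for all $p>1$.
\end{prop}

\begin{proof}
Choose a nonnegative $\rho\in C^\infty(\Omega^c)$, supported in $B_{R_0}$ and equal to $\frac12\operatorname{dist}(x,\p\Omega)^2$ near $\p\Omega$. On $\p\Omega$ we have $\rho=\p_\nu\rho=0$ and $\Delta\rho=1$. Thus $\rho+|1-\Delta\rho|\leq CH$ in $\Omega^c$, by Lemma \ref{LH}. Put $\eta(t)=\vartheta(t/T)^k$, so that
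$$
\eta''\geq-CT^{-2}\eta,\qquad|\eta''|+|\eta^{(4)}|\leq CT^{-2}\vartheta(t/T)^{k-4}.
$$
Keep $\varphi$, and replace $\psi=R^\gamma\Phi^k$ by
$$
\widetilde\psi=R^\gamma\big(\Phi^k+\rho\,\eta''\big).
$$
Since $\Phi^k=\eta$ for $|x|<R_0$, we have $\widetilde\psi\geq\psi/2$ for large $T$. Then $\widetilde\psi\in\mathcal N$, and its boundary term is the same as that of $\psi$. For $|x|<R_0$,
$$
\Box\widetilde\psi=R^\gamma\big((1-\Delta\rho)\eta''+\rho\,\eta^{(4)}\big),
$$
while for $|x|\geq R_0$ we have $\widetilde\psi=\psi$ and $H\geq\frac12$. Together with Lemma \ref{LB}, this gives
\begin{equation}\label{corr}
|\Box\widetilde\psi|\leq CR^\gamma H\,\Phi^{k-4}\big(T^{-2}+R^{-2}\chi_R\big)\qquad\text{in }Q.
\end{equation}
So \eqref{X} holds with the locally bounded weight $H^{1-p'}H^{p'}=H$, and $Y$ increases by at most a constant factor. The rest of Section \ref{sec3} is unchanged.
\end{proof}

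\subsection{The critical curve}

For a single equation or inequality, critical cases of exterior problems are treated in \cite{JKS,BT1}. For the system we sum the test functions over dyadic scales. Sums of dyadic cut-off functions are a known device in critical Liouville theorems; see for instance \cite{WX}.

\begin{prop}
Let $N\geq3$. Theorem \ref{T1} and Proposition \ref{Pmix} remain true if the maximum in \eqref{cond} is equal to $N$.
\end{prop}

\begin{proof}
Suppose that a solution exists, with $I_f>0$ and $\delta=N-2$. If instead $I_g>0$ and $\gamma=N-2$, exchange the roles of the two test functions below.

Let $R_j=2^jR_0$. Denote by $\Phi_j,\varphi_j,\psi_j,X_j,Y_j$ the objects of Section \ref{sec3} for $R=R_j$ and a common large $T$, using $\widetilde\psi$ for $\psi$ in the mixed case. As $H$ is bounded when $N\geq3$, the logarithm in \eqref{Xlim} is absent, and
\begin{equation}\label{XY}
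\limsup_{T\to\infty}\,(X_j+Y_j)/T\leq CR_j^{N-2}=CR_j^\delta.
\end{equation}
Fix an integer $n\geq1$ and a number $K>0$, and take
$$
\varphi=\sum_{j=1}^nR_j^{-\delta}\varphi_j,\qquad\psi=K\sum_{j=1}^nR_j^{-\delta}\psi_j.
$$
We have $\Phi_1\leq\dots\leq\Phi_n$. The argument for \eqref{dual} gives $cTnm_1\leq X+Y$, where $X$ and $Y$ now refer to this pair and $P=\{\Phi_n>0\}\cap(Q\setminus\Gamma)$.

By Lemma \ref{LB} and \eqref{corr},
$$
\Box\psi=K\sum_{j=1}^nR_j^{-\delta}\chi_{R_j}\Box\psi_j+E,\qquad|E|\leq C_{n,K}T^{-2}h_1\Phi_n^{k-4}.
$$
Since $\varphi\geq h_1\Phi_n^k$, the error $E$ contributes $o(T)$ to $X$ as $T\to\infty$. The analogous error in $\Box\varphi$ contributes $o(T)$ to $Y$, because $\psi\geq\frac12KR_n^{\gamma-\delta}h_2\Phi_n^k$. The annuli $R_j<|x|<2R_j$ are disjoint, and on the $j$th one
$$
\varphi\geq(n-j+1)R_j^{-\delta}\varphi_j,\qquad\psi\geq KR_j^{-\delta}\psi_j.
$$
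Consequently, with $C$ independent of $n$ and $K$,
$$
X+Y\leq C\sum_{j=1}^nR_j^{-\delta}\Big(K^{p'}(n-j+1)^{1-p'}X_j+K^{1-q'}Y_j\Big)+o(T).
$$
Divide by $nT$ and let $T\to\infty$. By \eqref{XY},
$$
m_1\leq CK^{p'}\,\frac1n\sum_{j=1}^nj^{1-p'}+CK^{1-q'}.
$$
Letting $n\to\infty$ and then $K\to\infty$, we get $m_1\leq0$, which contradicts $I_f>0$.
\end{proof}

\end{document}
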